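\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Spec}{Spec}

\title[Finite symmetries of smoothings of cusps]{Equivariant smoothings of cusp singularities with an arbitrary action on the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

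\begin{document}
\begin{abstract}
Let a finite group act on a cusp singularity and on a disc, by holomorphic or antiholomorphic maps. We give a necessary and sufficient condition, decidable by a finite computation, for the cusp to have an equivariant smoothing over the disc. Special cases are a criterion for an automorphism to extend to a smoothing whose base it rotates, and Looijenga's conjecture over the real numbers. For an antisymplectic involution which is free off the singular point, we remove the freeness hypothesis on the Looijenga pair from Simonetti's theorem, and the hypothesis on the base from its converse by Park and Shin.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A normal surface germ $(p\in X)$ is a cusp if its minimal resolution replaces $p$ by a cycle of rational curves. Cusps occur in dual pairs, and we write $D=D_1+\dots+D_n$ for the cycle of the dual cusp. A Looijenga pair $(Y,D)$ is a smooth rational surface with an anticanonical cycle. The two notions are linked by a conjecture of Looijenga, now a theorem.

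\begin{theo}[\cite{L81}, \cite{GHKa}; see also \cite{E}]
The cusp $X$ is smoothable if and only if $D$ is the boundary of a Looijenga pair.
\end{theo}

Let $\iota$ be an antisymplectic involution of $X$ which is free on $X\setminus\{p\}$. Simonetti \cite[Theorem 0.2]{S} constructed an equivariant smoothing from any pair $(Y,D)$ with a corresponding involution that is free on $Y\setminus D$. She conjectured the converse, and Park and Shin \cite{PSa} proved it for smoothings with trivial action on the base. Jiang \cite{J} studied groups whose quotient is again a cusp. In all these works the group is holomorphic and preserves each fibre.

The second restriction makes a difference. Let $\Z/7\Z$ act with weights $(3,2,1)$ on the cusp $f=x^2+y^3+z^{13}+xyz=0$. The smoothing $f=t$ is equivariant, with $t$ of weight $6$. On the other hand no monomial of degree at most one has weight $6$, so the origin stays singular in every deformation whose fibres are preserved. The first restriction excludes real forms. Our aim is to remove both.

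Write $z^{(1)}=z$ and $z^{(-1)}=\bar z$. Let a finite group $G$ act on $X$ and on the germ $\Delta$ of a disc, not necessarily faithfully. Each $g$ is holomorphic on both ($\delta=\delta(g)=1$) or antiholomorphic on both ($\delta=-1$). In a suitable coordinate
\[ g(t)=\kappa_g\,t^{(\delta)},\qquad \kappa_g^{|G|}=1 . \]
An \emph{equivariant smoothing} is a smoothing $\mathcal X\to\Delta$ of $X$ with an action of $G$, of the same types, inducing the two given actions. The action on the circle $S^1$ lifts to an action $u\mapsto\delta u+s$ on $\R$ of the group
\[ \tG=\{(g,s)\in G\times\R\mid e^{2\pi is}=\kappa_g\},\qquad (g,s)(g',s')=(gg',s+\delta(g)s'). \]
In Section 1 we define a \emph{dual action} of $G$ on a neighbourhood $\cN$ of $D$ in the resolved dual cusp. It gives permutations $i\mapsto g(i)$ and roots of unity $c_{g,i}$. For a divisor class $\beta$ we put $c_g(\beta)=\prod_i c_{g,i}^{\beta\cdot D_i}$. An isometry of $\Pic Y$ is \emph{admissible} if it permutes the $D_i$ and preserves the effective classes of a very general deformation of $(Y,D)$.

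\begin{theo}\label{main}
The following are equivalent.
\begin{itemize}
\item[i.] $X$ has an equivariant smoothing over $\Delta$.
\item[ii.] For $\cN$ small enough, the diagonal action on $\cN\times S^1$ extends to an action by bundle diffeomorphisms on a differentiable bundle over $S^1$, whose fibre is a Looijenga pair $Y\supset\cN\supset D$ and whose monodromy on $H_2(Y,\Z)$ has finite order.
\item[iii.] There exist a Looijenga pair $(Y,D)$, an action $\rho$ of $\tG$ on $\Pic Y$ through a finite group of admissible isometries, an invariant class $\lambda\in\Pic Y\otimes\Q$ with $\lambda\cdot D_i=0$, and a character $\psi:\Pic Y\to S^1$ with $\psi(D_i)=1$, such that for all $\gamma=(g,s)\in\tG$ we have $\rho_\gamma D_i=D_{g(i)}$ and
\begin{equation}\label{star}
\psi(\rho_\gamma\beta)\,e^{2\pi i s\,\lambda\cdot\beta}=c_g(\beta)\,\psi(\beta)^{\delta}\qquad(\beta\in\Pic Y).
\end{equation}
\end{itemize}
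Condition (iii) can be decided by a finite computation.
\end{theo}

In two extreme cases the criterion concerns the automorphisms of a single surface. Let $I(Y)$ be the torsion subgroup of $\Pic Y/\langle D_1,\dots,D_n\rangle$. It is dual to $H_1(Y\setminus D,\Z)$.

\begin{cor}\label{rotate}
Let $G=\langle g\rangle$ be holomorphic of order $r$, with $\kappa_g=e^{2\pi i/r}$. Then $X$ has an equivariant smoothing if and only if there exist a Looijenga pair $(Y,D)$, an automorphism $f$ of finite order with $f(D_i)=D_{g(i)}$, and a character $\xi$ of $I(Y)$ with $\xi\circ f_*=c_g\,\xi$. The last requirement is empty when $H_1(Y\setminus D,\Z)=0$.
\end{cor}

\begin{cor}\label{real}
Suppose that $\kappa_g=1$ for all $g$. Then $X$ has an equivariant smoothing if and only if the dual action near $D$ extends to an action on a Looijenga pair by holomorphic and antiholomorphic maps. In particular, a real cusp is smoothable over $\R$ if and only if its resolved real dual cusp is the germ along $D$ of a real Looijenga pair.
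\end{cor}

For the involutions of \cite{S}, unlike in the example above, the action on the base turns out not to matter.

\begin{theo}\label{inv}
Let $\iota$ be a holomorphic antisymplectic involution of $X$, free on $X\setminus\{p\}$, and let $\sigma$ be the reflection it induces on the components of $D$. The following are equivalent.
\begin{itemize}
\item[a.] $\iota$ extends to an automorphism of finite order of some smoothing, with any action on the base.
\item[b.] $\iota$ extends to an involution of some smoothing which is trivial on the base.
\item[c.] Some Looijenga pair $(Y,D)$ has an antisymplectic involution inducing $\sigma$.
\item[d.] Some Looijenga pair $(Y,D)$ has such an involution which is free on $Y\setminus D$.
\end{itemize}
\end{theo}

Here (d)$\Rightarrow$(b) is Simonetti's theorem and (b)$\Rightarrow$(d) is that of Park and Shin. Conditions (a) and (c) are the additions. We also obtain the following obstructions.

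\begin{cor}\label{ex}
\textup{(1)} For the ten smoothable cusps of embedding dimension $12$ which fail (b) by \cite[Theorem 4.8]{PSa}, the involution extends to no smoothing, whatever the action on the base. Each of them has a real form which is smoothable over $\C$ but not over $\R$.

\textup{(2)} If $X$ has an equivariant smoothing, the rotations of the cycle $D$ induced by $G$ form a group of order at most $6$. The cusp with dual cycle $(3,\dots,3)$ of length $r\geq7$ is smoothable, but not equivariantly for its rotation of order $r$, for any action on the base.
\end{cor}

The proof builds on several earlier ideas. Letting an antisymplectic map act antiholomorphically near $D$, gluing this to the action on the Milnor fibre, and then applying the Torelli theorem is the method of \cite{PSa}. The relation between characters of $I(Y)$ and smoothing components is found in \cite{PSb}. Making the family of Gross, Hacking and Keel equivariant is the method of \cite{S}, where smoothness of the invariant fibres is checked on an equivariant toric model. We have no such model at our disposal, and prove instead that \emph{every} monomial arc of positive slope in this family has du Val generic fibre (Theorem \ref{duval}). For positive pairs, analogous statements are in \cite{HKY} and \cite{LZ}.

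Section 1 constructs the dual action. Section 2 contains the results on Looijenga pairs. Section 3 proves Theorem \ref{main} and its consequences.

\section{Cusp singularities}
\subsection{The quotient construction}
We recall the standard description of a dual pair of cusps (\cite[III.2]{L81}, \cite{P}, \cite[\S7]{GHKa}). Let $N=\Z^2$ and $T=N\otimes\C^*$. We use polar coordinates $z=(\theta,y)\in(N_\R/N)\times N_\R$, with $y=-\log|z|$. For $u\in N$ let $x^u$ be the character of $T$ given by the linear form $u\wedge\cdot$.

Let $A\in \mathrm{SL}(N)$ have trace greater than $2$. Let $C$ be one of the four open cones cut out by its eigenlines, and $C'$ the adjacent cone with $C'\wedge C>0$. In coordinates diagonalizing $A$ we may write $C=\{y_1,y_2>0\}$ and $C'=\{y_1>0>y_2\}$. The surface $\{z\mid y_1>0\}/\langle A\rangle$ is compactified by two points, at which $y_1y_2\to+\infty$ and $y_1y_2\to-\infty$. The result is the Inoue--Hirzebruch surface $\bar S$, and the two points are dual cusps $X$ and $X'$. Every cusp arises in this way, and a cusp is determined by the self-intersections in its cycle.

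Let $u_i$, $i\in\Z$, be the consecutive lattice points on the boundary of the convex hull of $C'\cap N$. They define a toric surface with an infinite chain of curves. A neighbourhood of the chain, divided by $A$, is the minimal resolution of $X'$. The same applies to $X$. If the cycle of $X'$ has fewer than three components, we blow up all its nodes, once or twice, and add the corresponding $u_i$. Thus \emph{throughout the paper $D$ has length $n\geq3$}. It is negative definite,
\[ u_{i-1}+u_{i+1}=-D_i^2\,u_i , \]
and $x_i=x^{u_i}$ is a coordinate on $D_i$. For a large $\nu$ put $\cN=\{y_1y_2\leq-\nu\}\cup D$.

Let $\cB=(C'\cap N)/\langle A\rangle\cup\{0\}$. Put $\vt_0=1$ and, for $q\neq0$, put $\vt_q=\sum_{u\in q}x^u$. Fourier expansion gives
\[ \widehat\cO_{X,p}=\prod_{q\in\cB}\C\,\vt_q . \]
If $q$ is the class of $au_i+bu_{i+1}$ with $a,b\geq0$, its \emph{weight} is $w(q)=ae_i+be_{i+1}\in\Z^n$.

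\subsection{Finite group actions and their duals}
\begin{defin}
An automorphism of $X$ is \emph{standard} if it is induced by $z\mapsto\tau\cdot B(z^{(\delta)})$, where $B\in\mathrm{GL}(N)$ preserves $C$ and $\tau$ belongs to the finite group $T^A$. We put $\e=\det B$.
\end{defin}

The next proof is an adaptation of Cartan's averaging argument.

\begin{lem}\label{lin}
Every action of a finite group on a cusp by holomorphic and antiholomorphic maps is holomorphically conjugate to an action by standard automorphisms.
\end{lem}
\begin{proof}
Lift $g$ to the minimal resolution, and then to a map $\tilde g$ defined near the infinite chain. It permutes the curves and preserves their self-intersections, so the permutation comes from some $B$ preserving $C$. For every $u$, the ratio of $x^u(\tilde gz)$ and $x^u(B(z^{(\delta)}))$ has no zeros or poles, so it is constant on the chain. Hence there is a unique map $\pi(\tilde g):z\mapsto\tau\cdot B(z^{(\delta)})$ such that
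\[ \pi(\tilde g)^{-1}\tilde g(z)=z\cdot\exp v_g(z), \]
where $v_g$ is holomorphic with values in $N_\C$ and vanishes on the chain. By uniqueness $\pi$ is a homomorphism and $\pi(A)=A$. So $v_g$ depends only on $g$. Also $\pi(\tilde g)$ normalizes $\langle A\rangle$, which gives $\tau\in T^A$.

Put $h(z)=z\cdot\exp\bigl(|G|^{-1}\sum_g v_g(z)\bigr)$. This is the identity on the chain and a local isomorphism along it. In logarithmic coordinates the maps $\pi(\tilde g)$ are real affine, so they commute with averaging. Therefore $h\circ\tilde g=\pi(\tilde g)\circ h$ for all $\tilde g$. In particular $h$ commutes with $A$, and it descends to the required conjugation.
\end{proof}

From now on $G$ acts by standard automorphisms. The matrix $\e B$ preserves $C'$.

\begin{defin}
The \emph{dual action} on $\cN$ is $g'(z)=\tau\cdot(\e B)(z^{(\delta\e)})$.
\end{defin}

In polar coordinates
\[ g(\theta,y)=(\delta B\theta+\tau,\,By),\qquad g'(\theta,y)=(\delta B\theta+\tau,\,\e By), \]
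so $g\mapsto g'$ is a homomorphism. The map $g'$ is holomorphic exactly when $\delta\e=1$. Write $i\mapsto g(i)$ and $q\mapsto gq$ for the permutations induced by $\e B$, and put $c_{g,i}=x^{u_{g(i)}}(\tau)$. From $Bu\wedge Bv=\e\,u\wedge v$ we get
\begin{equation}\label{transf}
x_{g(i)}\circ g'=c_{g,i}\,\bigl(x_i^{(\delta\e)}\bigr)^{\e},\qquad
\vt_{gq}\circ g=c_g^{w(q)}\,\vt_q^{(\delta)},
\end{equation}
where $c_g^{w}=\prod_ic_{g,i}^{w_i}$.

\begin{lem}[cf.\ {\cite[Lemma 3.2]{PSa}}]\label{links}
Identify the hypersurfaces $L_\pm=\{y_1y_2=\pm\nu\}$ of $\bar S$ through the coordinates $(\theta,y_1)$. Then $g$ on $L_+$ corresponds to $g'$ on $L_-=\partial\cN$.
\end{lem}
\begin{proof}
This is clear if $\e=1$, because $B$ is then diagonal. Otherwise $B(y_1,y_2)=(by_2,y_1/b)$ with $b>0$, and both maps send $y_1$ to $b\nu/y_1$.
\end{proof}

\section{Looijenga pairs}
\subsection{Periods and automorphisms}
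A \emph{marking} of $(Y,D)$ is a choice of coordinates $x_i$ on the $D_i$, taking the values $0$ and $\infty$ at the nodes in the same way as on $\cN$. The \emph{marked period} $\phi:\Pic Y\to\C^*$ sends a divisor $Z$ avoiding the nodes to $\prod_{P\in Z\cap D}(-x(P))$, with multiplicities. Up to inversion, this is the class of $\cO(Z)|_D\otimes\cO_D(-\sum(Z\cdot D_i)p_i)$ in $\Pic^0D\cong\C^*$, where $p_i=\{x_i=-1\}$. Replacing $x_i$ by $c_ix_i$ multiplies $\phi(\beta)$ by $\prod c_i^{\beta\cdot D_i}$.

If the marking comes from an identification of the germ along $D$ with that of $\cN$, then $\phi(D_j)=1$ for all $j$. Indeed, on each $D_i$ multiply the monomial generator of $\cO(D_j)$ at $x_i=0$ by $(1+x_i)^{D_i\cdot D_j}$. At $x_i=\infty$ the result agrees with the monomial generator there, so these sections glue.

Let $\Lambda=\langle D_1,\dots,D_n\rangle^\perp$. We call the pair \emph{very general} if $\phi$ is injective on $\Lambda$. Then every curve meets $D$. An \emph{interior exceptional curve} is a $(-1)$-curve not contained in $D$. The next lemma is a variant of one in \cite[\S1]{EF}.

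\begin{lem}\label{dec}
On a very general pair, every effective class can be written as $\sum a_iD_i+\sum b_jE_j$, with integers $a_i\geq0$, $b_j>0$ and disjoint interior exceptional curves $E_j$.
\end{lem}
\begin{proof}
Choose an effective representative $\sum a_iD_i+Z$ with $\sum a_i$ maximal, and let $0<Z'\leq Z$. By maximality $h^0(Z'-D_i)=0$ for all $i$. By Riemann--Roch and restriction to $D_i$,
\[ 1+\tfrac12(Z'^2+Z'\cdot D)\leq h^0(Z')\leq1+\min_iZ'\cdot D_i\leq1+\tfrac13Z'\cdot D . \]
Since $Z'\cdot D>0$, we get $Z'^2<0$. So each component of $Z$ is an exceptional curve. No two of them meet, as their sum would have nonnegative square.
\end{proof}

If $E^2=K_Y\cdot E=-1$, exactly one of the classes $E$ and $K_Y-E$ is effective, by Riemann--Roch. By semicontinuity, the set $\cM$ of those $E$ which are effective is invariant under deformation. By Lemma \ref{dec}, an isometry permuting the $D_i$ is admissible if and only if it preserves $\cM$. It then preserves the positive cone and the ample cone of a very general pair.

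\begin{theo}[{\cite[Theorem 1.8 and \S2]{GHKb}, \cite[Theorems 8.7, 8.8]{F}}]\label{torelli}
Every homomorphism $\Pic Y\to\C^*$ is the marked period of a deformation of $(Y,D)$.

Let $\mu:\Pic Y_1\to\Pic Y_2$ be an isometry between marked pairs which respects each $D_i$, the positive cone, $\cM$ and the marked period. Let $W$ be the group generated by the reflections in the $(-2)$-curves of $Y_2\setminus D$. There is a unique $w\in W$ such that $w\mu$ is induced by an isomorphism, and a unique such isomorphism respects the markings.
\end{theo}

\begin{prop}\label{realize}
Let a finite group act on $X$ by standard automorphisms and on $\Pic Y$ by admissible isometries $\rho_g$, with $\rho_gD_i=D_{g(i)}$. Suppose that $\psi:\Pic Y\to S^1$ satisfies $\psi(D_i)=1$ and $\psi\circ\rho_g=c_g\psi^\delta$. Then the dual action near $D$ extends to a deformation of $(Y,D)$.
\end{prop}
\begin{proof}
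Deform $Y$ so that its marked period is $\psi$. Let $Y^g$ be $Y$, with the conjugate complex structure if $\delta\e=-1$, and with $D_i$ relabelled $g(i)$ and given the coordinate $c_{g,i}(x_i^{(\delta\e)})^\e$. Identify its curves with those of $Y$. Its marked period is $c_g\psi^\delta$, so Theorem \ref{torelli} applies to $\rho_g:\Pic Y^g\to\Pic Y$. We get an automorphism $f_g$ of $Y$, of type $\delta\e$, which equals $g'$ on $D$ and acts on classes of curves as $w_g\rho_g$ with $w_g\in W$. In particular $\rho_g$ normalizes $W$. Uniqueness now gives $f_gf_h=f_{gh}$.

By Lemma \ref{lin}, we can identify the germ of $Y$ along $D$ with that of $\cN$, respecting labels, so that the $f_g$ are standard. This gives a second marking, whose period is also trivial on the $D_j$. The two markings therefore differ by constants with $\prod_ic_i^{D_i\cdot D_j}=1$ for all $j$, that is, by an element of $T^A$. After this translation they agree. A standard automorphism is determined by its restriction to $D$, so $f_g=g'$ near $D$.
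\end{proof}

\begin{cor}\label{perm}
If condition (iii) of Theorem \ref{main} holds, then the group of permutations of the $D_i$ induced by $G$ lifts to a group of holomorphic automorphisms of a deformation of $(Y,D)$.
\end{cor}
\begin{proof}
The permutation induced by $g$ determines $B$ modulo $\langle A\rangle$. Let the finite group $\rho(\tG)$ act on $X$ by the maps $z\mapsto B(z^{(\e)})$, and apply Proposition \ref{realize} with $\psi=1$. The dual action is holomorphic and factors through the permutation group.
\end{proof}

\subsection{Equivariant minimal models}
\begin{prop}\label{mmp}
Let $\Gamma$ be a finite group of admissible isometries of a very general pair. Then $\Gamma$ fixes a class $H_0$ which is either the fibre of a ruling of $Y$, or the pullback of $-K_{Y_0}$ under a birational morphism to a smooth del Pezzo surface $Y_0$. The rotations of the cycle induced by $\Gamma$ form a group of order at most $6$.
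\end{prop}
\begin{proof}
Take an invariant ample class $H$ and the largest $a$ for which $H+aK_Y$ is nef. This invariant class defines a morphism. Either $Y$ is del Pezzo, or the morphism is a ruling, or it contracts disjoint exceptional curves whose classes are permuted by $\Gamma$. In the last case $\Gamma$ acts on the Picard group of the image, preserving the canonical class and the ample cone, and we repeat.

The rotations permute the $D_i$ freely. In the ruled case they preserve the set of horizontal components, which has one or two elements. In the del Pezzo case they preserve the set of the $n_0$ components which survive on $Y_0$. We have $n_0\leq K_{Y_0}^2$ by ampleness, and the charge $12-K_{Y_0}^2-n_0$ is nonnegative \cite[Lemma 1.2]{F}. So $n_0\leq6$.
\end{proof}

\begin{cor}\label{decide}
Condition (iii) of Theorem \ref{main} can be decided by a finite computation.
\end{cor}
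\begin{proof}
A pair with boundary $D$ is obtained from $\mathbb P^2$, or from $\mathbb F_e$ with $e\leq\max_i(2,-D_i^2)$, by at most $9-D^2$ blowups. Up to deformation, each blowup is specified by a component or a node of the boundary. So we can write a finite list of lattices $\Pic Y$, with the classes $D_i$ and a nef class $H_0$ satisfying $H_0\cdot D>0$, which contains all cases of Proposition \ref{mmp}.

The isometries which fix $H_0$ and permute the $D_i$ also fix $kH_0+D$, which has positive square for large $k$. So they form a computable finite group. They are all admissible, because a class with $E^2=K_Y\cdot E=-1$ lies in $\cM$ exactly when $E\cdot H_0\geq0$. As $\tG$ is finitely presented, we can list its homomorphisms $\rho$ to this group. For each of them it is enough to impose \eqref{star} on generators, and this is a finite system of linear congruences for $\psi$ and $\lambda$.
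\end{proof}

In the next result, cycles of length two are allowed and $D$ need not be negative definite. We write $d_i=-D_i^2$.

\begin{prop}\label{free}
Let $(Y,D)$ have length $2m$, and let $j$ be a holomorphic involution which reverses the orientation of $D$, with $j(D_i)=D_{-i}$. Round $d_0$ and $d_m$ up to even numbers. The resulting cycle belongs to a Looijenga pair with such an involution which is free off the boundary.
\end{prop}
\begin{proof}
Call $(d_0,\dots,d_m)$ \emph{good} if the conclusion holds. Goodness is preserved by increasing entries, since we can blow up free orbits of smooth points of the boundary. It is also preserved by blowing up a pair of exchanged nodes, and by the inverse operation.

The toric surface with rays $(\pm1,0)$, $(e,\pm1)$ and the involution $(z_1,z_2)\mapsto(-z_1,1/z_2)$ shows that $(2e,0,-2e)$ is good. Put $h=\lceil d_0/2\rceil+\lceil d_m/2\rceil$. The operations above show that the following sequences are good:
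\begin{gather*}
m=1,\ h\geq-2;\qquad m=2,\ h\geq0,\ d_1\geq0;\\
m=3,\ h\geq1,\ d_1,d_2\geq1;\qquad m=4,\ h\geq2,\ d_1,d_3\geq1,\ d_2\geq2.
\end{gather*}

We argue by induction on the Picard number. We may assume that no orbit of interior exceptional curves can be contracted, and that $d_i\neq1$ for $0<i<m$. If $m=1$, then $4-d_0-d_1=K_Y^2\leq9$, so $h\geq-2$.

Suppose that $d_i\leq0$ for some $0<i<m$. By the Hodge index theorem, the disjoint curves $D_{\pm i}$ are numerically proportional and have square zero. They meet the same components, so $m=2$. Then $(D_0-D_2)\cdot D_1=0$ gives $d_0+d_2\geq0$, and the sequence is good.

There remains the case where $m\geq2$ and $d_1,\dots,d_{m-1}\geq2$. Let $Y_0$ be obtained by contracting those of $D_0,D_m$ which are $(-1)$-curves. Interior exceptional curves of $Y_0$ avoid the nodes, so they come from $Y$. A $(-1)$-curve in the boundary of $Y_0$ is distinct from its image under $j$ and meets it. So $Y_0$ is equivariantly minimal, and it is a del Pezzo surface or an equivariant conic bundle \cite[Example 2.18]{KM}.

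Consequently a curve of square at most $-2$ on $Y_0$ is horizontal for a conic bundle, and the boundary has at most two horizontal components. So at most one index $0<i<m$ gives such a curve. For each of the other indices, $D_i$ is adjacent to a contracted component.
\begin{itemize}
\item If $m\geq4$, this forces $m=4$ and $d_0=d_4=1$. So $h=2$.
\item If $m=3$, we may assume $d_0=1$ and $d_1=2$. The curve $D_3$ is orthogonal to the fibre $D_{-1}+2D_0+D_1$ of a ruling. So $d_3\geq0$ and $h\geq1$.
\item Let $m=2$. If $D_{\pm1}$ are horizontal, then $D_0$ and $D_2$ are vertical, so $h\geq0$. If $d_0=d_2=1$, then $h=2$. Otherwise we may assume $d_0=1$ and $d_1=2$. Then $Y$ has a ruling with a fibre of three components, so $3-d_2=K_Y^2\leq6$ and $h\geq0$.
\end{itemize}
In each case the sequence is good.
\end{proof}

\section{Deformation theory}
\subsection{Proof of necessity in Theorem \ref{main}}
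We use three known results.
\begin{itemize}
\item Every smoothing of $X$ is induced by a deformation of $\bar S$ which is trivial near $X'$. After resolving $X'$, its general fibre is a Looijenga pair $(Y,D)$ \cite[III.2]{L81}.
\item A power of the monodromy of this family acts trivially on $\Lambda$, the image of $H_2(Y\setminus D)$ in $H_2(Y)$ \cite[Theorem 0.5, Corollary 3.8]{EF}.
\item In a closed symplectic $4$-manifold with $b^+=1$, a class $E$ with $E^2=K\cdot E=-1$ which is represented by a smoothly embedded sphere is represented by a symplectic sphere \cite[Theorem A]{LL}.
\end{itemize}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
An invariant tubular neighbourhood trivializes the smoothing equivariantly near $L_+$. The parts of the fibres bounded by $L_+$ then form a $G$-equivariant bundle over a small circle, with boundary $L_+\times S^1$. Glue $\cN\times S^1$ to it, using Lemma \ref{links} and invariant collars. The region between $L_+$ and $L_-$ in $\bar S$ is a product in the coordinates of that lemma. Hence the fibre of the glued bundle is diffeomorphic to Looijenga's surface $Y$. The monodromy fixes the $D_i$ and has finite order on $\Lambda$, so it has finite order.
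\end{proof}

For the next implication we need a topological substitute for the marked period. On $\cN\setminus D$ consider $\eta_0=\pm d\theta_1\wedge d\theta_2$, with a sign to be fixed below. It satisfies $g'^*\eta_0=\e\eta_0$. Let $\eta$ be a closed real $2$-form on $Y\setminus D$ which equals $\eta_0$ near $D$. Such forms exist, because the obstruction lies in $H^3_c(Y\setminus D,\R)\cong H_1(Y\setminus D,\R)$, which vanishes as the classes $D_i$ are independent. For a smooth $2$-cycle $Z$ transverse to $D$ and avoiding the nodes, put
\[ \psi_\eta(Z)=\exp\Bigl(2\pi i\int_Z\eta\Bigr)\prod_{P\in Z\cap D}\Bigl(-\frac{x(P)}{|x(P)|}\Bigr)^{\pm1}, \]
where the exponent is the sign of the intersection.

\begin{lem}
For one choice of the sign of $\eta_0$, the function $\psi_\eta$ is a character of $H_2(Y,\Z)$, and $\psi_\eta(D_j)=1$ for all $j$.
\end{lem}
\begin{proof}
Near the interior of $D_i$ we have $4\pi^2\eta_0=\pm\,d\arg\zeta_i\wedge d\arg x_i$. Here $\zeta_i$ is a monomial equation of $D_i$, and the sign does not depend on $i$. In particular the integral converges. Suppose that $Z=\partial W$, with $W$ transverse to $D$ and avoiding the nodes. Stokes' theorem outside a shrinking tube around $D$ gives
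\[ 2\pi\int_Z\eta=\pm\sum_i\int_{W\cap D_i}d\arg x_i . \]
Since $Z\cdot D=0$, for the right sign of $\eta_0$ the two factors of $\psi_\eta(Z)$ cancel.

The value on $D_j$ can be computed in a small neighbourhood of $D_j$. So we may replace $Y$ by a smooth projective toric surface containing the two cones adjacent to $u_j$, and $\eta$ by $\eta_0$. There it suffices to show that $\psi_{\eta_0}(Z)=1$ for a general very ample curve $Z$. The product over $Z\cap D$ is $1$, by Vieta's formula on the edges of the Newton polygon. The form $d\log z_1\wedge d\log z_2$ vanishes on $Z$, so $\int_Z\eta_0$ is proportional to $\int_Zd\log|z_1|\wedge d\log|z_2|$. This is zero, because $Z\cap T\to N_\R$ is proper and not surjective, hence of degree zero.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Pull the bundle back to $\R$. The group $\tG$ acts on the pullback, and so on $H_2(Y,\Z)=\Pic Y$. It preserves the orientation of the fibres, since it does so on $\cN$. Put $\rho_\gamma=\delta\e\,\gamma_*$. Then $\rho$ has finite image and $\rho_\gamma D_i=D_{g(i)}$. In particular $\rho_\gamma$ fixes $K_Y$.

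Let $E$ be an exceptional curve on a very general deformation of $Y$. The class $\rho_\gamma E$ is represented by an embedded sphere. By \cite{LL} it has positive area for a K\"ahler form, so it lies in $\cM$. By Lemma \ref{dec}, $\rho_\gamma$ is admissible.

Using a partition of unity on $S^1$, choose a smooth family of forms $\eta$ as above on the fibres. After averaging, $g^*\eta=\e\eta$ for all $g\in G$. We obtain a continuous path of characters $\psi_u$, $u\in\R$.

Let $Z$ represent $\beta$ in the fibre over $u$. Then $\delta\e\,\gamma(Z)$ represents $\rho_\gamma\beta$ in the fibre over $\delta u+s$. The integral of $\eta$ over it is $\delta\int_Z\eta$, and its intersections with $D$ have the same signs as those of $Z$. By \eqref{transf},
\begin{equation}\label{path}
\psi_{\delta u+s}(\rho_\gamma\beta)=c_g(\beta)\,\psi_u(\beta)^\delta .
\end{equation}

It remains to straighten the path. Write $\psi_u(\beta)=\psi_0(\beta)e^{2\pi i\,v(u)\cdot\beta}$ with $v:\R\to\Lambda_\R$ continuous. By \eqref{path}, the expression
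\begin{equation}\label{const}
\rho_\gamma^{-1}v(\delta u+s)-\delta v(u)
\end{equation}
takes values in a coset of $\Lambda$, so it is independent of $u$. Choose $m>0$ with $\rho_{(1,m)}=1$. Then $v(u+m)-v(u)=m\lambda$ for some $\lambda\in\frac1m\Lambda$. So $v(u)-u\lambda$ is periodic; let $v_0$ be its mean. Comparing linear growth in \eqref{const} gives $\rho_\gamma\lambda=\lambda$. Averaging over a period then shows that \eqref{const} keeps its value when $v(u)$ is replaced by $v_0+u\lambda$. Hence \eqref{path} holds for this linear path, and at $u=0$ it becomes \eqref{star}.
\end{proof}

\subsection{The mirror family along an arc}
Let $(Y,D)$ be very general. We recall what we need from \cite{GHKa}. The tropicalization of the pair is $C'/\langle A\rangle\cup\{0\}$, with integral points $\cB$. It is subdivided by the rays $\ell_i=\R_{\geq0}u_i$. On the cone between $\ell_i$ and $\ell_{i+1}$ one uses monomials $z^\beta X_i^aX_{i+1}^b$, with $\beta$ effective and $a,b\in\Z$. All series are completed with respect to the degree of $\beta$.

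A rational ray $\ell$ with primitive generator $q$ carries the function
\[ f_\ell=\exp\sum_\beta k_\beta N_\beta\,z^\beta X^{-k_\beta q}. \]
Here $N_\beta$ is the relative Gromov--Witten invariant counting rational curves of class $\beta$, on a toric blowup of $Y$, which meet the boundary at a single point. That point lies in the interior of the component corresponding to $\ell$, and $k_\beta$ is the order of contact.

A broken line for $q\in\cB\setminus\{0\}$ comes from infinity with the monomial $X^q$, and always travels in the direction opposite to its exponent. On crossing a ray $\ell$ inside a cone, its monomial is multiplied by a term of a positive power of $f_\ell$. On reaching $\ell_i$, it contains a positive power of $X_{i\mp1}$. One substitutes for this variable using
\begin{equation}\label{chart}
X_{i-1}X_{i+1}=z^{D_i}X_i^{-D_i^2}f_{\ell_i}
\end{equation}
and retains one term. Let $\alpha_{pq}^r(\beta)\in\Q$ be the coefficient of $z^\beta X^r$ in the sum of the products of final monomials, over pairs of broken lines for $p$ and $q$ ending at a general point near $r$. The following facts are in \cite[Definition 2.26, Theorems 2.34, 3.8, 5.2, Lemma 3.9]{GHKa}.
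\begin{itemize}
\item[(G1)] The rule $\vt_p\vt_q=\sum\alpha^r_{pq}(\beta)z^\beta\vt_r$ defines a commutative associative algebra with unit $\vt_0$.
\item[(G2)] For each $i$, this algebra maps to the algebra generated by $X_{i-1},X_i^{\pm1},X_{i+1}$ subject to \eqref{chart}. In the basis $X_i^aX_{i\pm1}^b$, $b\geq0$, the image of $\vt_q$ consists of the final monomials of this form of the broken lines for $q$ ending just off $\ell_i$, on the side of $\ell_{i\pm1}$. Terms with $b=0$ are counted once.
\item[(G3)] Everything is homogeneous when $\vt_q$, $X_i$ and $z^\beta$ have the weights $w(q)$, $e_i$ and $(\beta\cdot D_i)_i$.
\item[(G4)] The numbers $\alpha^r_{pq}(\beta)$ are invariant under deformations and isomorphisms of pairs.
\end{itemize}

Call $\lambda\in\Lambda_\Q$ \emph{positive} if $H=\lambda-\sum h_iD_i$ is ample for some rational numbers $h_i>0$. In this subsection we fix a positive $\lambda\in\Lambda$ and a character $\psi$ of $\Pic Y$ with $\psi(D_i)=1$. On $\cA=\prod_{k\geq0,\,q\in\cB}\C\,t^k\vt_q$ define
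\begin{equation}\label{prod}
\vt_p\vt_q=\sum_{r,\beta}\alpha^r_{pq}(\beta)\,\psi(\beta)\,t^{\lambda\cdot\beta}\vt_r .
\end{equation}
Put $h(q)=\sum h_iw_i(q)$. By (G3), each term satisfies
\[ \lambda\cdot\beta+h(r)=h(p)+h(q)+H\cdot\beta . \]
So only finitely many triples $(p,q,\beta)$ contribute to a given $t^k\vt_r$. Thus $\cA$ is a complete local algebra, flat over $\C[[t]]$.

The class $\lambda$ is positive on every irreducible curve not contained in $D$. So modulo $t$ only straight lines contribute. These correspond to the lifts of $p$ and $q$ to $C'$, and \eqref{prod} reduces to the multiplication of Fourier series. Hence $\cA/t\cA=\widehat\cO_{X,p}$.

\begin{theo}\label{duval}
For every such $\lambda$ and $\psi$, the ring $\cA$ has rational singularities. In particular, the generic fibre $\Spec\cA[1/t]$ has only du Val singularities.
\end{theo}

We first need a positivity property; compare \cite{HKY}.

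\begin{lem}\label{pos}
Let $E$ be an interior exceptional curve meeting $D_k$. Then $f_{\ell_k}=(1+z^EX_k^{-1})f'$, and every class $\beta$ which occurs in $f'$, in another $f_\ell$, or in a broken line satisfies $E\cdot\beta\geq0$.
\end{lem}
\begin{proof}
Suppose that $N_\beta\neq0$ and $E\cdot\beta<0$. A curve counted by $N_\beta$ then contains $E$. So its only point on the boundary is $E\cap D_k$, and $\ell=\ell_k$. The class $\beta-k_\beta E$ lies in $\Lambda$ and has trivial period, so $\beta=k_\beta E$. The multiple covers of $E$ contribute the factor $1+z^EX_k^{-1}$ \cite[Lemma 3.15]{GHKa}.

As $E\cdot D_k=1$ and $E\cdot(D_k+E)=0$, all classes on the right side of \eqref{chart} are nonnegative on $E$, for every $i$. The claim on broken lines follows by induction on the number of crossings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duval}]
\emph{Step 1: a filtration.} We have $\lambda^2=\lambda\cdot H>0$ and $\lambda\cdot K_Y=0$, so $\lambda$ is effective. Write $\lambda=\sum a_iD_i+\sum b_jE_j$ as in Lemma \ref{dec}. There is at least one $E_j$, and
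\[ a_{i-1}+a_{i+1}+D_i^2a_i=-\sum_jb_jE_j\cdot D_i\leq0 . \]
It follows that all $a_i$ are positive. It also follows that $a(q)=\sum a_iw_i(q)$ is a concave function on $C'$, which bends exactly along those $\ell_k$ for which $D_k$ meets some $E_j$. Give $t^k\vt_q$ the degree $k+a(q)$. By (G3) and Lemma \ref{pos}, each term of \eqref{prod} satisfies
\[ \lambda\cdot\beta+a(r)-a(p)-a(q)=\sum b_jE_j\cdot\beta\geq0 . \]
So the degree defines a complete decreasing filtration of the ring $\cA$. Its graded ring $R$ is obtained by retaining in \eqref{prod} the classes orthogonal to all $E_j$. The element $t$ is a nonzerodivisor of degree one in $R$.

\emph{Step 2: the ring $R_0=R/tR$.} In $R_0$, two lifts of $p$ and $q$ are multiplied only if they lie in a common cone of linearity of $a$. Let $\sigma$ run through the maximal such cones and $\ell$ through the bending rays, both modulo $A$. There is an exact sequence
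\[ 0\to R_0\to\bigoplus_\sigma\C[\sigma\cap N]\to\bigoplus_\ell\C[\ell\cap N]\to\C\to0 . \]
Thus $\Spec R_0$ is a cycle of affine toric surfaces glued along their axes. Off the vertex it is smooth, except for normal crossings along the axes. The sequence shows that $R_0$ is Cohen--Macaulay and that $H^2_\fm(R_0)$ vanishes in positive degrees. Hence $R$ is finitely generated and Cohen--Macaulay of dimension $3$.

If $H^3_\fm(R)$ has top degree $d$, its part of degree $d$ is killed by $t$, and so is isomorphic to $H^2_\fm(R_0)_{d+1}$. Therefore
\begin{equation}\label{ainv}
H^3_\fm(R)_d=0\qquad\text{for all }d\geq0 .
\end{equation}

\emph{Step 3: the structure of $R$ along an axis.} Let $\ell_k$ be a bending ray. In the algebra of (G2) for $i=k$, consider the homogeneous series all of whose classes are nonnegative on all $E_j$. By Lemma \ref{pos} they span a subring, which contains the images of the $\vt_q$. Send $z^\beta$ to $\psi(\beta)t^{\lambda\cdot\beta}$ if $\beta$ is orthogonal to all $E_j$, and to $0$ otherwise.

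This substitution converges. A surviving class has $\lambda\cdot\beta=\sum a_iD_i\cdot\beta$. So for a fixed weight, the exponents of $t$ and $X_{k\pm1}$ determine the exponent of $X_k$, hence all $\beta\cdot D_i$, hence $H\cdot\beta$. This leaves finitely many $\beta$.

In $z^{D_k}\prod(1+z^{E_j}X_k^{-1})$, where $E_j$ runs through the curves meeting $D_k$, only the top term survives. The remaining factor of $f_{\ell_k}$ becomes $1$ modulo $t$. We thus obtain a homomorphism
\[ R\longrightarrow\C[X_k^{\pm1}][[t,X_{k-1},X_{k+1}]]\big/(X_{k-1}X_{k+1}-t^e\cdot\text{unit}), \]
where $e=\sum_{E_j\cdot D_k=1}\lambda\cdot E_j>0$.

Modulo $t$, only the straight lines which cross no bending ray contribute. So $\vt_q$ goes to the sum of the monomials of those lifts of $q$ which lie in the two cones $\sigma$ adjacent to $\ell_k$. By Step 2, the map modulo $t$ is an isomorphism on completed local rings at each point of the punctured axis. Both sides are flat over $\C[t]$, so the same holds before reduction. Hence, along $\{t=0\}$ and away from the vertex, $\Spec R$ is smooth or has transversal $A_{e-1}$ singularities.

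\emph{Step 4: $R$ has rational singularities.} The singular locus of $\Spec R$ is a cone. A component of dimension at least two would meet $\{t=0\}$ outside the vertex, which Step 3 excludes. So $R$ is normal.

The normal surface $V=\operatorname{Proj}R$ contains the ample divisor $V_0=\{t=0\}$, which is a union of rational curves. By Step 3, $V$ has quotient singularities along $V_0$. Let $\pi:\widetilde V\to V$ be a resolution. The divisor $\pi^*V_0$ has positive square and is supported on rational curves, which the Albanese map contracts. By the Hodge index theorem the Albanese map is constant, so $H^1(\widetilde V,\cO)=0$. By \eqref{ainv} we have $H^2(V,\cO)=0$. The Leray spectral sequence now gives $R^1\pi_*\cO=0$.

Since $\Spec R[1/t]=(V\setminus V_0)\times\C^*$, the scheme $\Spec R$ has rational singularities outside the vertex. A normal Cohen--Macaulay graded ring with this property and with \eqref{ainv} has rational singularities, by the criterion of Flenner and Watanabe \cite{Fl,W}.

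\emph{Step 5: return to $\cA$.} Let $\mathcal R=\bigoplus_{d\in\Z}\cA_{\geq d}\,v^{-d}$ be the extended Rees algebra. It is finitely generated over $\cA$, and $\mathcal R/v\mathcal R=R$. For excellent rings of characteristic zero, rational singularities on a Cartier divisor imply rational singularities near it (Elkik's theorem; see \cite[Theorem 11.15]{K}). The nonrational locus of $\Spec\mathcal R$ is defined by a homogeneous ideal, and the unique maximal homogeneous ideal contains $v$. So this locus is empty. As $\mathcal R[1/v]=\cA[v^{\pm1}]$, the ring $\cA$ has rational singularities.

Finally $\cA$ is Gorenstein, because $X$ is. Rational Gorenstein surface singularities are du Val.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{main}}
We let $G$ act on functions by $f\mapsto(f\circ g^{-1})^{(\delta)}$. In particular $g$ sends $t$ to $\kappa_g^{-1}t$ and fixes $t^{|G|}$.

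\begin{prop}\label{smooth}
If $X$ has an equivariant formal deformation over $\C[[t]]$ whose generic fibre has only du Val singularities, then $X$ has an equivariant smoothing.
\end{prop}
\begin{proof}
Choose finite-dimensional $G$-stable real vector spaces generating the maximal ideal of $X$, the ideal of its equations, and the relations between these equations. Let $\xi_1,\dots,\xi_e$ be a basis of the first space, and put $P=\C[[\xi,t]]$. A formal deformation $\cA=P/(F)$ is given by matrices $F,\Phi$ over $P$ which lift the equations and relations and satisfy $F\Phi=0$. By averaging, the equivariant deformations are those given by invariant $F,\Phi$.

Among the equivariant deformations with du Val generic fibre, choose one for which the total Milnor number $\mu$ of the geometric generic fibre is minimal. We claim that $\mu=0$. Suppose not.

\emph{Step 1: an invariant first order deformation.} Let $K=\C((t))$, and let $G_1$ be the kernel of the action of $G$ on $K$. By averaging, the relative dualizing module has a generator on which $G_1$ acts by $\e=\pm1$.

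Let $\bar K[[x,y,z]]/(f)$ be a singular point of the geometric generic fibre. We may assume that its stabilizer in $G_1$ acts linearly, with determinant $d$, and multiplies $f$ by a character $\chi$. The form $dx\wedge dy\wedge dz/df$ shows that $d/\chi=\e$. So the Hessian determinant of $f$ has the character $\chi^3d^{-2}=\chi$. It therefore defines an invariant element of the space $T^1$ of first order deformations of this point. That element is nonzero, because the Hessian spans the socle of the Milnor algebra, which here equals the Tjurina algebra.

Summing over an orbit, we find that the finite-dimensional $K$-vector space $T^1(\cA/\C[[t]])[1/t]$ has nonzero $G_1$-invariants. By Galois descent for the faithful action of $G/G_1$ on $K$, it has a nonzero $G$-invariant. After multiplication by a power of $t^{|G|}$, this is represented by invariant matrices $F_1,\Phi_1$ over $P$ with $F\Phi_1+F_1\Phi=0$.

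\emph{Step 2: integration.} We use a pole estimate in the manner of Tougeron and Elkik. Choose a multiple $c$ of $|G|$ such that $t^c$ kills the $t$-power torsion in the cokernel of the $P$-linear map $(F',\Phi')\mapsto F\Phi'+F'\Phi$. Since $\cA[1/t]$ is a local complete intersection, its embedded deformations are unobstructed. So the equations
\[ F\Phi_j+F_j\Phi=-\sum_{0<i<j}F_i\Phi_{j-i}\qquad(j\geq2) \]
can be solved successively over $P[1/t]$. By induction, the right side has a pole of order at most $(j-2)c$. So there is a solution with a pole of order at most $(j-1)c$, which we make invariant by averaging. Then
\[ F+\sum_jt^{cj}F_js^j,\qquad\Phi+\sum_jt^{cj}\Phi_js^j \]
define an equivariant deformation of $X$ over $\C[[t,s]]$, with $s$ invariant.

Over $\bar K[[s]]$, it deforms at least one du Val point nontrivially. The singularities over a nonzero point of the semiuniversal base of a du Val point are du Val, and correspond to a proper subdiagram \cite[\S6.5]{Sl}. So the new generic fibre is du Val, with total Milnor number less than $\mu$.

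The singular scheme is finite over $\C[[t,s]]$, and being du Val of a given type is a constructible condition on a finite jet of the equations. So the same conclusion holds over a dense open subset of $\Spec\C[[t,s]]$. This subset contains the generic point of the curve $s=t^{k|G|}$ for almost all $k$. Restricting to such a curve contradicts the minimality of $\mu$.

\emph{Step 3: convergence.} Let $\zeta$ be a list of homogeneous generators of $\R[\xi]^G$. The ring $\C\{\xi,t\}$ is finite over $\R\{\zeta,t^{|G|}\}$, and $G$ acts linearly over this ring. So the invariant matrices divisible by $t$ form finite modules over it, whose completions consist of the corresponding formal matrices. After choosing presentations, $F\Phi=0$ becomes a finite system of polynomial equations over $\R\{\zeta,t^{|G|}\}$. By Artin's theorem \cite{A}, our formal solution can be approximated to any order by a convergent one. This gives an equivariant analytic deformation of $X$.

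Let $J\subset P$ be the ideal generated by $F$ and the minors of size $e-2$ of $\partial F/\partial\xi$. Let $J'$ be the corresponding ideal for the approximation. As $\mu=0$, we have $t^k\in J$ for some $k$. As $p$ is an isolated singularity, $J'+(t)=J+(t)\supset\fm^l$ for some $l$. For a close enough approximation,
\[ t^k\in J'+\fm^{l(k+1)}\subset J'+(t^{k+1}). \]
So $t^k\in J'$, and the deformation is a smoothing.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
We may assume that $Y$ is very general. Let $H$ be an invariant ample class. As $D$ is negative definite, the orthogonal projection of $H$ to $\Lambda_\Q$ is $H+\sum h_iD_i$ with all $h_i>0$. Add a large and sufficiently divisible multiple of this class to $\lambda$. This does not affect \eqref{star}, because $s\in|G|^{-1}\Z$. So we may assume that $\lambda$ is positive.

Choose $m>0$ with $m\lambda\in\Lambda$. Formula \eqref{prod} defines an algebra $\cA$ over $\C[[t^{1/m}]]$. Its generic fibre is du Val, by Theorem \ref{duval} for the class $m\lambda$ and the variable $t^{1/m}$. Let $\gamma=(g,s)$ act by
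\[ b\mapsto b^{(\delta)}\quad(b\in\C),\qquad t^{1/m}\mapsto e^{-2\pi is/m}\,t^{1/m},\qquad\vt_q\mapsto c_g^{-w(q)}\vt_{gq}. \]
By \eqref{transf}, this is an action of $\tG$ which induces the given action on $\widehat\cO_{X,p}$.

We check that it respects products. By Theorem \ref{torelli}, $\rho_\gamma$ is induced by an isomorphism from $Y$ to a very general deformation of $Y$, sending $D_i$ to $D_{g(i)}$. So (G4) gives $\alpha^{gr}_{gp,gq}(\rho_\gamma\beta)=\alpha^r_{pq}(\beta)$. It is therefore enough that each term of \eqref{prod} satisfies
\[ \psi(\beta)^\delta\,e^{-2\pi is\,\lambda\cdot\beta}\,c_g^{-w(r)}=c_g^{-w(p)-w(q)}\,\psi(\rho_\gamma\beta). \]
By (G3), this is exactly \eqref{star}.

The element $(1,1)\in\tG$ fixes every $\vt_q$ and multiplies $t^{1/m}$ by a primitive $m$-th root of unity. Hence the structure constants in \eqref{prod} are power series in $t$. So $\cA$ descends to a $G$-equivariant formal deformation over $\C[[t]]$, with the same geometric generic fibre. Proposition \ref{smooth} gives (i).
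\end{proof}

Together with Corollary \ref{decide}, this proves Theorem \ref{main}.

\subsection{Rotations, real forms and involutions}
\begin{proof}[Proof of Corollary \ref{rotate}]
The group $\tG$ is infinite cyclic, generated by $\gamma=(g,1/r)$. Suppose that (iii) holds. Corollary \ref{perm} provides $f$. The action of an isometry on $I(Y)$ is determined by its permutation of the $D_i$. So by \eqref{star} we can take $\xi=\psi|_{I(Y)}$.

Conversely, put $\rho_\gamma=f_*$, which preserves $\cM$. Extend $\xi$ to a character $\psi_0$ of finite order of $\Pic Y/\langle D_i\rangle$. The character $(\psi_0\circ f_*)/(c_g\psi_0)$ has finite order and is trivial on $I(Y)$. So it has the form $\beta\mapsto e^{2\pi i\,v\cdot\beta}$ with $v\in\Lambda_\Q$. Write $v=v_0+(f_*^{-1}-1)v_1$, with $v_0,v_1\in\Lambda_\Q$ and $v_0$ invariant. Then $\psi(\beta)=\psi_0(\beta)e^{-2\pi i\,v_1\cdot\beta}$ and $\lambda=-rv_0$ satisfy \eqref{star}.
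\end{proof}

\begin{proof}[Proof of Corollary \ref{real}]
If (iii) holds, apply Proposition \ref{realize} to the subgroup $G\times\{0\}$ of $\tG$. Conversely, if the dual action extends to $Y$, the bundle $Y\times S^1$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
The reflection $\sigma$ of \cite{S} is the permutation $i\mapsto\iota(i)$ \cite[Lemma 3.2]{PSa}. It fixes two components, both of even self-intersection \cite[Remark 1.8]{S}.

If (a) holds, apply Theorem \ref{main} to the cyclic group generated by the extension. Corollary \ref{perm} then gives (c). Proposition \ref{free} gives (c)$\Rightarrow$(d), as no rounding takes place. All holomorphic involutions of the curve $D$ which induce $\sigma$ are conjugate by rescalings of the $x_i$, so (d)$\Rightarrow$(b) is \cite[Theorem 0.2]{S}. The implication (b)$\Rightarrow$(a) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
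(1) By Theorem \ref{inv}, these cusps fail both (a) and (c). Let $B$ be the linear part of $\iota$. Then $z\mapsto B(\bar z)$ is a real structure on $X$ which induces $\sigma$. By Theorem \ref{main} and Corollary \ref{perm}, a real smoothing would give (c).

(2) The bound follows from Theorem \ref{main} and Proposition \ref{mmp}. For the example, blow up a node of the toric boundary of $\mathbb P^1\times\mathbb P^1$, then a node on the exceptional curve, and from then on always the intersection of the two most recent curves. This gives toric pairs of every length $r\geq7$ with all $D_i^2\geq-3$. Blowups at smooth points of the boundary turn the cycle into $(3,\dots,3)$, so the cusp is smoothable. The rotation of this cycle is induced by a standard automorphism of order $r$ with $\tau=1$, and this violates the bound.
\end{proof}

\end{document}
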